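\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bl}{Bl}

\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\tW}{\widetilde W}

\title[\'Etale slices and \(p\)-cyclic quotients]
{\'Etale Slices and Crepant Resolutions of Linear \(p\)-Cyclic Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(C_p\) act linearly on a vector space \(V\) over an algebraically closed
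field of characteristic \(p\). Fan and Li determined when \(V/C_p\) has a
projective crepant resolution by studying the quotient \(W\) of a weighted
blowup of \(V\). We give a short proof of their theorems. On a suitable
\'etale slice, a generator of \(C_p\) acts by \((t,s)\mapsto(t,s+t)\) and fixes
the other coordinates. The singularities and the discrepancy of \(W\) can then
be read off from the invariants of one two-dimensional block. Uniqueness
follows by computing the affine open subsets of a birational model. No ample
divisor is needed, so the classification holds for all proper crepant
resolutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field \(k\) of characteristic \(p>0\) and a
finite-dimensional representation \(V\) of \(G=C_p=\langle\sigma\rangle\) over
\(k\). For \(1\le d\le p\), let \(V_d\) be the representation on which
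\(\sigma\) is a single unipotent Jordan block of size \(d\). Write
\[
  V\simeq\bigoplus_i V_{d_i},\qquad
  D_V:=\sum_i\binom{d_i}{2},\qquad X:=V/G .
\]
We assume throughout that \(D_V\ge2\). This excludes only the cases where
\(\sigma\) is the identity or a pseudo-reflection, in which \(X\) is an affine
space.

Using motivic integration, Yasuda showed that \(X\) is canonical if and only
if \(D_V\ge p\), and terminal if and only if \(D_V>p\) \cite{Yas14,Yas19}. He
also gave crepant resolutions for \(V_2^{\oplus2}\) in characteristic two and
for \(V_3\) in characteristic three \cite{Yas14}. Fan and Li \cite{FL} then
found all \(V\) for which \(X\) has a projective crepant resolution. They work
with a model \(f\colon W\to X\), the quotient by \(G\) of a weighted blowup of
\(V\), whose definition we recall in Section~\ref{sec:setup}. The purpose of
this paper is to give a short proof of their three main results. The first is
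\cite[Theorem~1.1]{FL}.

\begin{theorem}\label{thm:v2}
Let \(V=V_2^{\oplus n}\) with \(n\ge2\), and let \(J\subset k[V]^G\) be the
ideal generated by the invariant linear forms. Then \(W\) is smooth and is the
normalization of \(\Bl_JX\). The morphism \(f\) is projective and birational,
it has exactly one exceptional prime divisor \(F\), and
\[
  K_W=f^*K_X+(n-p)F,\qquad \chi(W)=\chi(F)=n .
\]
Thus \(f\) is a projective crepant resolution when \(n=p\).
\end{theorem}

The other two are \cite[Theorem~1.2 and Corollary~1.3]{FL}, where only
projective models are considered. In this paper, models and resolutions are
only required to be proper over \(X\), so the statements below are slightly
stronger.

\begin{theorem}\label{thm:higher}
Suppose that \(D_V=p\ge5\) and that \(d_i\ge3\) for some \(i\). Then \(f\) is
projective and crepant, and \(W\) is terminal and singular. Every crepant
model of \(X\) is isomorphic over \(X\) to \(X\) or to \(W\). In particular,
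\(X\) has no crepant resolution.
\end{theorem}

\begin{corollary}\label{cor:classification}
The quotient \(X\) has a crepant resolution exactly in the following cases,
up to trivial summands:
\begin{enumerate}[label=\textup{(\roman*)}]
  \item \(V\simeq V_2^{\oplus p}\);
  \item \(V\simeq V_3\) and \(p=3\).
\end{enumerate}
The crepant resolution is then projective, and it is unique up to isomorphism
over \(X\).
\end{corollary}

The model \(W\) and the overall plan, which is to show by an age computation
that \(W\) is terminal and then to recover it from its exceptional valuation,
are due to Fan and Li. We simplify both steps.

The hard part of \cite{FL} is the local structure of \(W\). The standard
charts of the weighted blowup are in general not \(G\)-stable. Fan and Li
therefore pass to a Kummer cover, analyze its inertia groups, apply the
regularity theorem of Kir\'aly and L\"utkebohmert \cite{KL}, and lift
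invariants from an associated graded ring by successive approximation. We
instead use charts in which one coordinate is the time of an additive flow
containing \(\sigma\). There the action is exactly that on \(V_2\) plus trivial
summands, and the invariants can be written down
(Proposition~\ref{prop:slice}). This one computation gives the smoothness,
terminality, singularity and discrepancy statements, for every \(V\). It also
gives the necessary condition \(D_V=p\), for which \cite{FL} relies on motivic
integration. For uniqueness, we replace relatively ample divisors, the
negativity lemma and the cone of curves by a formula for the coordinate ring
of an affine open subset (Lemma~\ref{lem:affine}).

Several ingredients have precedents. Our charts generalize those of
\cite[\S3.1]{FL} for \(V_2^{\oplus n}\), and they are explicit slices in the
spirit of Luna \cite{Lun}. Extending a representation of \(C_p\) to the
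additive group is a familiar device in modular invariant theory; see for
example \cite{Weh}. Posva, R\"osler and Yasuda \cite{PRY} applied the same
weighted blowup to linear \(\alpha_p\)-quotients and obtained, by means of
foliations on stacks, a model with tame cyclic quotient singularities.
Proposition~\ref{prop:slice} is a \(C_p\)-counterpart of that result, and the
action \eqref{eq:action} is a form of their degeneration of \(C_p\) to
\(\alpha_p\). Lemma~\ref{lem:affine} is a standard kind of calculation on a
factorial variety; compare the use of exceptional valuations in \cite{Wlo}.

Section~\ref{sec:setup} recalls the model and Section~\ref{sec:slices}
constructs the slices. Theorem~\ref{thm:v2} is proved in
Section~\ref{sec:v2}. Section~\ref{sec:higher} proves
Theorem~\ref{thm:higher} and treats \(V_3\) in characteristic three, and
Section~\ref{sec:classification} completes the classification.

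\section{Construction of the model and conventions}\label{sec:setup}

Varieties are integral and separated. A \emph{model} of \(X\) is a proper
birational morphism \(\rho\colon Z\to X\) from a normal variety. It is
\emph{crepant} if \(K_Z=\rho^*K_X\), and a \emph{resolution} if \(Z\) is
smooth. Prime divisors on different models are identified when they have the
same local ring in \(k(X)\). If \(K_Z\) is \(\mathbb Q\)-Cartier, the
discrepancies of a prime divisor \(\Delta\) over \(X\) satisfy
\begin{equation}\label{eq:discrepancy}
  a(\Delta;X)=a(\Delta;Z)+\ord_\Delta(K_Z-\rho^*K_X).
\end{equation}
Recall that smooth varieties are terminal in every characteristic. We write
\(\chi\) for the \(\ell\)-adic Euler characteristic with compact support,
where \(\ell\ne p\). We say that \(V\) is \emph{essentially} \(V'\) if it is
the sum of \(V'\) and a trivial representation.

Put \(N=\dim V\), \(S=k[V]\) and \(R=S^G\), and let \(\pi\colon V\to X\) be the
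quotient map. Since \(D_V\ge2\), the fixed locus \(V^G\) has codimension at
least two, and \(G\) acts freely on its complement. So \(\pi\) is \'etale in
codimension one but not at the origin. By purity of the branch locus, \(X\) is
singular. The standard volume form \(\Omega\) on \(V\) is invariant and
descends to a generator of \(\omega_X\), so \(K_X\) is Cartier. Finally, \(R\)
is factorial, because \(G\) has no nontrivial character
\cite[Theorem~3.8.1]{CW}.

Let \(\theta\) be a nilpotent matrix with Jordan blocks of sizes \(d_i\). As
\(\theta^p=0\), the formula
\[
  e^{s\theta}:=\sum_{j=0}^{p-1}\frac{s^j\theta^j}{j!}
\]
defines an action of the additive group. The matrix \(e^\theta-1\) is the
product of \(\theta\) and an invertible polynomial in \(\theta\), so it has
the same Jordan type as \(\theta\). We may therefore assume that
\(\sigma=e^\theta\). Choose coordinates \(x_{i,j}\), \(0\le j<d_i\), with
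\[
  x_{i,j}\circ\theta=x_{i,j+1},\qquad\text{where }x_{i,j}:=0\text{ for }j\ge d_i,
\]
and give \(x_{i,j}\) the \emph{weight} \(j\). All weights are less than \(p\),
their sum is \(D_V\), and the coordinates of positive weight cut out \(V^G\).
For \(t\in\A^1\), let \(\Lambda_t\) be the linear map that multiplies each
\(x_{i,j}\) by \(t^j\). Then \(\theta\Lambda_t=t\Lambda_t\theta\), and hence
\begin{equation}\label{eq:commute}
  e^{s\theta}\Lambda_t=\Lambda_t\,e^{st\theta}.
\end{equation}

Let \(\nu\) be the monomial valuation given by the weights, and put
\(I_l=\{h\in S:\nu(h)\ge l\}\). The coordinates of weight at least \(j\) span
the image of \((\sigma-1)^j\) on \(V^*\). Thus the ideals \(I_l\) are
\(G\)-stable and independent of our choices, and they coincide with those of
\cite{FL}. Define
\[
  Y:=\Proj\bigoplus_{l\ge0}I_l\,\tau^l,\qquad
  W:=\Proj\bigoplus_{l\ge0}(I_l\cap R)\,\tau^l=Y/G,
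\]
with the natural maps \(g\colon Y\to V\), \(q\colon Y\to W\) and
\(f\colon W\to X\).

We use the usual description of the weighted blowup as a quotient:
\[
  Y=\bigl(\A^1\times(V\setminus V^G)\bigr)/\Gm,\qquad
  \lambda\cdot(t,v)=(\lambda^{-1}t,\Lambda_\lambda v),\qquad
  g[t,v]=\Lambda_tv .
\]
For a coordinate \(u\) of weight \(w>0\), the chart \(D_+(u\tau^w)\) is
\(A_u/\mu_w\), where
\[
  A_u:=\{(t,v):u(v)=1\}\simeq\A^N .
\]
The variety \(Y\) is normal, \(g\) is an isomorphism outside \(V^G\), and the
preimage of \(V^G\) is the prime divisor \(E=\{t=0\}\), whose valuation is
\(\nu\). Consequently \(W\) is a projective model of \(X\), and \(f\) is an
isomorphism outside \(\pi(V^G)\). Its only exceptional prime divisor is
\(F:=q(E)\), and \(\OO_{W,F}\) is the valuation ring of \(\nu|_{k(X)}\). The
open set \(W\setminus F=(V\setminus V^G)/G\) is smooth.

By \eqref{eq:commute}, the action on \(Y\) is
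\begin{equation}\label{eq:action}
  \sigma[t,v]=[t,e^{t\theta}v].
\end{equation}
In particular, \(G\) fixes every point of \(E\).

\section{\'Etale slices of the model}\label{sec:slices}

We write \(\frac1m(a_1,\dots,a_N)\) for the quotient of \(\A^N\) by \(\mu_m\)
acting with weights \(a_1,\dots,a_N\). A point has this \emph{type} if it is
the image of the origin under a morphism from this quotient that is \'etale at
the origin. We will use the following standard fact, which holds in any
characteristic because invariants commute with flat base change. If a finite
group \(H\) acts on a quasi-projective variety \(M\), then the completed local
ring of \(M/H\) at the image of a closed point \(x\) is the ring of invariants
of the stabilizer \(H_x\) in \(\hO_{M,x}\).

\begin{proposition}[slices]\label{prop:slice}
Let \(y=[0,v]\) be a closed point of \(E\). Among the coordinates that do not
vanish at \(v\), choose one of maximal weight, say \(u=x_{i,w}\), and let \(m\)
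be the greatest common divisor of all their weights. Then \(m\le w<p\), and
\(q(y)\in W\) has type
\[
  \frac1m(-p,w_1,\dots,w_{N-1}),
\]
where \(w_1,\dots,w_{N-1}\) are the weights of the coordinates other than
\(u\).
\end{proposition}

\begin{proof}
We have \(w\ge1\) since \(v\notin V^G\). The stabilizer of \((0,v)\) in
\(\Gm\) is \(\mu_m\subset\mu_w\). Rescale \(v\) by \(\Gm\) so that \(u(v)=1\).
Put \(u'=x_{i,w-1}\) and
\[
  L=\ker u\cap\ker u',\qquad P=\A^2\times L,\qquad
  \psi(t,s,z)=\bigl(t,\,e^{s\theta}(v+z)\bigr).
\]
Since \(u(v+z)=1\), the map \(\psi\) takes values in
\(\A^1\times(V\setminus V^G)\), and it induces a morphism
\(\phi\colon P\to Y\) with \(\phi(0)=y\). Let \(G\times\mu_m\) act on \(P\) by
\[
  \sigma(t,s,z)=(t,s+t,z),\qquad
  \lambda\cdot(t,s,z)=(\lambda^{-1}t,\lambda^{-1}s,\Lambda_\lambda z).
\]
By \eqref{eq:commute}, \(\psi\) is \(\mu_m\)-equivariant, so \(\phi\) is
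\(\mu_m\)-invariant. By \eqref{eq:action}, \(\phi\) is \(G\)-equivariant.

We claim that \(\phi\) induces an isomorphism
\begin{equation}\label{eq:slice}
  \hO_{Y,y}\simeq\hO_{P,0}^{\,\mu_m}.
\end{equation}
Let \(\mathfrak m\) be the maximal ideal of \(\hO_{P,0}\). The maximality of
\(w\) gives
\[
  u\bigl(e^{s\theta}(v+z)\bigr)
  =1+\sum_{j=1}^{p-1}\frac{s^j}{j!}\,x_{i,w+j}(z)\in1+\mathfrak m^2 .
\]
As \(p\nmid w\), this function has a unique \(w\)-th root
\(c\in1+\mathfrak m^2\). It is \(\mu_m\)-invariant, and so is \(c\). Rescaling
\(\psi\) by the \(\Gm\)-action, we obtain a \(\mu_m\)-equivariant map
\(c^{-1}\cdot\psi\colon\Spec\hO_{P,0}\to A_u\) that still lifts \(\phi\). It
has the same differential at the origin as \(\psi\), namely
\[
  (t,s,z)\longmapsto(t,\,s\,\theta v+z).
\]
Since \(u(\theta v)=0\) and \(u'(\theta v)=1\), we have
\(\ker u=k\,\theta v\oplus L\). So this differential is an isomorphism onto
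the tangent space of \(A_u\), and \(\hO_{A_u,(0,v)}\simeq\hO_{P,0}\). Taking
\(\mu_m\)-invariants proves \eqref{eq:slice}.

Now take \(G\)-invariants in \eqref{eq:slice}. As \(G\) fixes \(0\) and \(y\),
the morphism \((P/G)/\mu_m\to W\) induced by \(\phi\) is \'etale at the
origin. Moreover,
\[
  P/G=\Spec k[t,r]\times L,\qquad r:=s^p-t^{p-1}s .
\]
Indeed, \(k[t,r]\) is normal and consists of invariants, and \(k[t,s]\) is
finite of degree \(p\) over it. The \(\mu_m\)-weights of \(t\) and \(r\) are
\(-1\) and \(-p\), and those on \(L\) are the weights of the coordinates other
than \(u\) and \(u'\). Finally, \(-1\) is congruent modulo \(m\) to the weight
\(w-1\) of \(u'\).
\end{proof}

\begin{proposition}\label{prop:canonical}
We have \(K_W=f^*K_X+(D_V-p)F\).
\end{proposition}

\begin{proof}
Apply the preceding construction to a vector \(v\) whose only nonzero
coordinate \(u\) has weight one. Then \(m=w=1\), so \(P\to Y\) and
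\(P/G\to W\) are \'etale at the origin. The preimages of \(E\) and \(F\) are
the divisors \(\{t=0\}\). On the chart \(A_u\subset Y\), the map \(g\) sends
\(u\) to \(t\) and multiplies every other \(x_{i,j}\) by \(t^j\), so
\(g^*\Omega\) vanishes to order \(D_V-1\) along \(E\). Let \(dz\) be a volume
form on \(L\). Since \(dt\wedge dr=-t^{p-1}dt\wedge ds\), the pullback of
\(\Omega\) to \(P\) is
\[
  \varepsilon\,t^{D_V-1}\,dt\wedge ds\wedge dz
  =-\varepsilon\,t^{D_V-p}\,dt\wedge dr\wedge dz
\]
for a unit \(\varepsilon\) at the origin. This unit is \(G\)-invariant because
\(\Omega\) is, so it is a unit on \(P/G\) at the origin. Hence
\(a(F;X)=D_V-p\).
\end{proof}

\section{The \texorpdfstring{\(V_2^{\oplus n}\)}{V2n}-case}\label{sec:v2}

\begin{proof}[Proof of Theorem~\ref{thm:v2}]
All weights are \(0\) or \(1\), so \(m=1\) at every point in
Proposition~\ref{prop:slice}, and \(W\) is smooth. The assertions on \(f\),
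\(F\) and \(K_W\) follow from Section~\ref{sec:setup} and
Proposition~\ref{prop:canonical}, with \(D_V=n\).

Write \(x_i=x_{i,1}\), so that \(J=(x_1,\dots,x_n)R\) and \(Y=\Bl_{JS}V\). The
finite map \(V\times\mathbb P^{n-1}\to X\times\mathbb P^{n-1}\) restricts to a
finite \(G\)-invariant map \(Y\to\Bl_JX\). The induced map \(W\to\Bl_JX\) is
finite and birational, and \(W\) is normal, so it is the normalization.

Since \(G\) fixes \(E\simeq\A^n\times\mathbb P^{n-1}\) pointwise, \(E\to F\)
is finite and bijective on closed points. It is therefore a universal
homeomorphism, and \(\chi(F)=\chi(E)=n\). The complement \(W\setminus F\) is
the disjoint union of the subsets \(\{x_1=\dots=x_{i-1}=0,\ x_i\ne0\}\) of
\(X\). Scalar multiplication identifies the \(i\)-th subset with the product
of \(\Gm\) and its locus \(x_i=1\). Hence \(\chi(W\setminus F)=0\) and
\(\chi(W)=n\).
\end{proof}

\section{Larger Jordan blocks}\label{sec:higher}

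We return to an arbitrary \(V\) with \(D_V\ge2\).

\subsection{Terminality of the model}

Write \(\{x\}\) for the fractional part of \(x\). We need the following form
of the Reid--Tai criterion \cite[\S4]{Rei}. We recall its toric proof, which
does not depend on the characteristic.

\begin{lemma}\label{lem:reid-tai}
Let \(m\ge2\) be prime to \(p\), and suppose that
\(\sum_l\{ja_l/m\}>1\) for all \(0<j<m\). Then a point of type
\(\frac1m(a_1,\dots,a_N)\) is singular and has a terminal neighborhood.
\end{lemma}

\begin{proof}
The quotient is the toric variety of the positive orthant for the lattice
\(\mathbb Z^N+\mathbb Z\cdot\frac1m(a_1,\dots,a_N)\). By hypothesis, every
nonzero lattice point \(b\) of the orthant other than the unit vectors has
\(\sum_l b_l>1\). So the unit vectors are primitive, and the origin is singular
because they do not generate the lattice. On a toric resolution, the
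exceptional divisor given by a primitive vector \(b\) has discrepancy
\(\sum_l b_l-1>0\), so the quotient is terminal. Both properties pass to the
image under an \'etale map.
\end{proof}

\begin{proposition}\label{prop:terminal}
\begin{enumerate}[label=\textup{(\roman*)}]
  \item If \(V\) is essentially \(V_3\), then every singular point of \(W\)
  has type \(\frac12(1,1,0,\dots,0)\). For all other \(V\), the model \(W\) is
  terminal.
  \item The model \(W\) is smooth if and only if \(d_i\le2\) for all \(i\).
\end{enumerate}
\end{proposition}

\begin{proof}
Use the notation of Proposition~\ref{prop:slice}. A point with \(m=1\) is
smooth, so suppose that \(m\ge2\). The block containing \(u\) then has size at
least \(w+1\ge3\). For \(0<j<m\), consider
\[
  \Bigl\{\frac{-jp}{m}\Bigr\}+\sum_{l=1}^{N-1}\Bigl\{\frac{jw_l}{m}\Bigr\}.
\]
The first term is positive, since \(m\) is prime to \(p\). If \(m\ge3\), the
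block of \(u\) contains two distinct coordinates of weights \(1\) and
\(m-1<w\). Together they contribute \(\{j/m\}+\{-j/m\}=1\), so the total
exceeds one. If \(m=2\), the total is \((1+o)/2\), where
\(o=\sum_i\lfloor d_i/2\rfloor\) is the number of odd weights. This exceeds
one unless \(o=1\), that is, unless \(V\) is essentially \(V_3\). In that case
\(m\le2\) at all points, and the type for \(m=2\) is
\(\frac12(1,1,0,\dots,0)\). Lemma~\ref{lem:reid-tai} now gives (i).

We have also seen that every point with \(m\ge2\) is singular, and that such
points occur only if some \(d_i\ge3\). Conversely, if \(d_i\ge3\), a vector
whose only nonzero coordinate is \(x_{i,2}\) has \(m=2\). This proves (ii).
\end{proof}

\subsection{Uniqueness of the crepant model}

\begin{lemma}\label{lem:affine}
Let \(Z_0\) be a nonempty affine open subset of a model \(Z\) of \(X\). Let
\(\nu_1,\dots,\nu_e\) be the valuations of the exceptional prime divisors of
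\(Z\to X\) that meet \(Z_0\). Then there is a nonzero \(h\in R\) such that
\[
  \OO(Z_0)=\{b\in R_h:\nu_i(b)\ge0\text{ for }1\le i\le e\}.
\]
\end{lemma}

\begin{proof}
Every prime divisor of \(X\) appears on \(Z\), and only finitely many of them
miss \(Z_0\). As \(R\) is factorial, the union of the latter has an equation
\(h\in R\). The local rings of the remaining prime divisors of \(X\) intersect
in \(R_h\). Since \(Z_0\) is normal, \(\OO(Z_0)\) is the intersection of the
local rings of its prime divisors, which gives the formula.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let \(Z\) be a model of \(X\) with no exceptional prime divisor other than
\(F\). Then \(Z\) is isomorphic over \(X\) to \(X\) or to \(W\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:affine}, the coordinate ring of a nonempty affine open
subset \(Z_0\subset Z\) is either \(R_h\) or
\[
  R_h^+:=\{b\in R_h:\nu(b)\ge0\},
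\]
for some \(h\in R\). If \(F\) does not appear on \(Z\), only the first case
occurs, so \(Z\to X\) is a local isomorphism.

Suppose that \(F\) appears on \(Z\). Then \(\nu(h)>0\). Otherwise
\(\OO(Z_0)=R_h^+=R_h\), and \(\nu\) would have a center of codimension at
least two on \(Z_0=\Spec R_h\), whereas its unique center on \(Z\) is a
divisor. By the definition of \(W\), the ring \(R_h^+\) is the coordinate ring
of the open subset \(D_+(h\tau^{\nu(h)})\subset W\), and \(R_h=R_h^+[1/h]\). So
in both cases \(Z_0\) is an open subset of \(W\). Thus the birational map
\(Z\dashrightarrow W\) is a morphism and a local isomorphism.

A proper birational local isomorphism is an isomorphism, which concludes the
proof.
\end{proof}

\begin{corollary}\label{cor:crepant-models}
Suppose that \(D_V\ge p\) and that \(V\) is not essentially \(V_3\). Then
every crepant model of \(X\) is isomorphic over \(X\) to \(X\) or to \(W\).
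\end{corollary}

\begin{proof}
A prime divisor \(\Delta\ne F\) that is exceptional over \(X\) is exceptional
over \(W\). By \eqref{eq:discrepancy} and Propositions~\ref{prop:canonical}
and~\ref{prop:terminal}, we have \(a(\Delta;X)\ge a(\Delta;W)>0\). So
\(\Delta\) cannot appear on a crepant model, and
Proposition~\ref{prop:rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Since \(D_V=p\ge5\), the representation is not essentially \(V_3\). The
projective model \(W\) is crepant by Proposition~\ref{prop:canonical}, and it
is terminal and singular by Proposition~\ref{prop:terminal}. By
Corollary~\ref{cor:crepant-models}, the only crepant models are \(X\) and
\(W\), and both are singular.
\end{proof}

\subsection{The block \texorpdfstring{\(V_3\)}{V3} in characteristic three}

The existence statement below is due to Yasuda \cite[Example~6.23]{Yas14}.
Its description in terms of \(W\), and its uniqueness among projective
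resolutions, are in \cite{FL}.

\begin{proposition}\label{prop:v3}
Let \(p=3\) and let \(V\) be essentially \(V_3\). The blowup \(\tW\) of \(W\)
along its reduced singular locus is a projective crepant resolution of \(X\).
Every crepant resolution of \(X\) is isomorphic to \(\tW\) over \(X\).
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:canonical} and~\ref{prop:terminal}, \(W\) is crepant
over \(X\), and its singularities are \'etale locally products of an \(A_1\)
surface singularity with an affine space. Blowing up the reduced singular
locus resolves such a product crepantly, and this operation commutes with
\'etale maps. This proves the first assertion.

The vector group \(T=V^G\) acts on \(V\) by translations. This action commutes
with \(G\) and fixes the coordinates of positive weight, so it preserves each
\(I_l\). Hence \(T\) acts on \(X\), \(W\) and \(\tW\). Being connected, it
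preserves each exceptional prime divisor of \(\tW\to X\). Note that
\(\dim T=N-2\), that \(T\) acts simply transitively on the closed points of
\(\pi(V^G)\), and that \(\tW\to X\) is an isomorphism outside \(\pi(V^G)\).

Let \(Z\) be a crepant resolution of \(X\). Its exceptional prime divisors
have discrepancy zero, so they appear on the smooth crepant model \(\tW\), by
\eqref{eq:discrepancy}. Their valuations are therefore \(T\)-invariant. Let
\(z\in Z\) be a closed point, and apply Lemma~\ref{lem:affine} to an affine
neighborhood \(Z_0\) of \(z\). After replacing \(h\) by a power, we may assume
that \(\OO(Z_0)\) is generated over \(R\) by fractions with denominator \(h\).
Then
\[
  \OO(Z_0)=R[\mathfrak b/h],\qquad
  \mathfrak b:=\{b\in R:\nu_i(b)\ge\nu_i(h)\text{ for }1\le i\le e\}.
\]
So \(Z_0\) is an open subset of \(B=\Bl_{\mathfrak b}X\). The ideal
\(\mathfrak b\) is \(T\)-stable. Thus \(T\) acts on \(B\), and on the closure
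\(\Gamma\subset B\times_X\tW\) of the graph of \(B\dashrightarrow\tW\).

Suppose that this birational map is not defined at \(z\). By Zariski's main
theorem, \(\Gamma\) contains \(\{z\}\times C\) for some irreducible curve
\(C\subset\tW\), which must lie over a point of \(\pi(V^G)\). The translates
of \(C\) are pairwise disjoint, so they sweep out a dense subset of a prime
divisor \(\Delta\subset\tW\). The projection \(\Gamma\to\tW\) is an
isomorphism over the generic point of \(\Delta\), and \(\Gamma\) contains all
translates of \(\{z\}\times C\). Hence the center of \(\Delta\) on \(B\) is
the closure of the orbit \(Tz\). This center has codimension two and meets
\(Z_0\), so \(\Delta\) is exceptional over \(Z\). Then
\(a(\Delta;X)=a(\Delta;Z)>0\), although \(\tW\) is crepant. This is a
contradiction.

Thus \(Z\dashrightarrow\tW\) is a proper birational morphism between smooth
varieties. It is crepant, so its Jacobian vanishes nowhere. It is therefore
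\'etale, and hence an isomorphism.
\end{proof}

\section{The quotients admitting crepant resolutions}
\label{sec:classification}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
In case (i), \(W\) is a projective crepant resolution by
Propositions~\ref{prop:canonical} and~\ref{prop:terminal}. In case (ii),
\(\tW\) is one by Proposition~\ref{prop:v3}.

Conversely, let \(Z\) be a crepant resolution of \(X\). Then
\[
  D_V-p=a(F;X)=a(F;Z)\ge0 .
\]
If \(V\) is essentially \(V_3\), then \(3=D_V\ge p\), while a block of size
three requires \(p\ge3\). So we are in case (ii), and \(Z\simeq\tW\) by
Proposition~\ref{prop:v3}.

Otherwise \(Z\simeq W\) by Corollary~\ref{cor:crepant-models}, since \(X\) is
singular. Thus \(W\) is crepant and smooth. Proposition~\ref{prop:canonical}
gives \(D_V=p\), and Proposition~\ref{prop:terminal} gives \(d_i\le2\) for all
\(i\). Hence \(V\) is essentially \(V_2^{\oplus p}\), which is case (i).
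\end{proof}

\begin{thebibliography}{PRY26}

\bibitem[CW11]{CW}
H.~E.~A.~E. Campbell and D.~L. Wehlau,
\emph{Modular invariant theory},
Encyclopaedia Math. Sci. 139, Springer, 2011.

\bibitem[FL26]{FL}
L.~Fan and H.~Li,
\emph{Resolutions of linear \(p\)-cyclic quotient singularities},
arXiv:2609.07182, 2026.

\bibitem[KL13]{KL}
F.~Kir\'aly and W.~L\"utkebohmert,
\emph{Group actions of prime order on local normal rings},
Algebra Number Theory \textbf{7} (2013), 63--74.

\bibitem[Lun73]{Lun}
D.~Luna,
\emph{Slices \'etales},
Bull. Soc. Math. France, M\'emoire \textbf{33} (1973), 81--105.

\bibitem[PRY26]{PRY}
Q.~Posva, L.~R\"osler and T.~Yasuda,
\emph{On linear \(\alpha_p\)-quotients},
arXiv:2603.07152, 2026.

\bibitem[Rei87]{Rei}
M.~Reid,
\emph{Young person's guide to canonical singularities},
in Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 1,
Amer. Math. Soc., 1987, 345--414.

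\bibitem[Weh13]{Weh}
D.~L. Wehlau,
\emph{Invariants for the modular cyclic group of prime order via classical
invariant theory},
J. Eur. Math. Soc. \textbf{15} (2013), 775--803.

\bibitem[W{\l}o23]{Wlo}
J.~W{\l}odarczyk,
\emph{Cox rings of morphisms and resolution of singularities},
arXiv:2301.12452, 2023.

\bibitem[Yas14]{Yas14}
T.~Yasuda,
\emph{The \(p\)-cyclic McKay correspondence via motivic integration},
Compos. Math. \textbf{150} (2014), 1125--1168.

\bibitem[Yas19]{Yas19}
T.~Yasuda,
\emph{Discrepancies of \(p\)-cyclic quotient varieties},
J. Math. Sci. Univ. Tokyo \textbf{26} (2019), 1--14.

\end{thebibliography}

\end{document}
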